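\documentclass[12pt]{amsart}
\usepackage{amssymb, amsfonts}

\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\renewcommand{\a}{\alpha}
\newcommand{\g}{\gamma}
\newcommand{\z}{\zeta}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmnonum}{Theorem}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Leibniz seminorms and rescaled approximations]
{Leibniz Seminorms and Rescaled Approximations from C*-subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short direct proof of Rieffel's theorem that the distance
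to a C*-subalgebra is a strongly-Leibniz seminorm. We approximate a
product by the product of the approximations, and an inverse by the
inverse of the approximation, each multiplied by an explicit scalar.
Both error estimates come from one identity for two vectors in a
Hilbert space. The Leibniz inequality is obtained for all subalgebras,
with no need for an approximate identity.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cB$ be a subalgebra of a C*-algebra $\cA$, and for $A \in \cA$
write
\[
L(A) = \inf\{\|A-B\| : B \in \cB\}
\]
for the distance from $A$ to $\cB$. This is a seminorm on $\cA$. In the
course of his work on non-commutative metric spaces, Rieffel found that
it behaves like the norm of a derivative. The main result of \cite{R1}
(theorem 3.1 there) is the following.

\begin{thmnonum}[Rieffel]
If $\cB$ is a C*-subalgebra in which there is a bounded approximate
identity for $\cA$, then all $A, C \in \cA$ satisfy
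\begin{equation}
\label{leib}
L(AC) \leq L(A)\|C\| + \|A\|L(C).
\end{equation}
When $\cA$ has an identity element that lies in $\cB$, one also has
$L(1) = 0$, and every invertible $A \in \cA$ satisfies
\begin{equation}
\label{strong}
L(A^{-1}) \leq \|A^{-1}\|^2L(A).
\end{equation}
\end{thmnonum}

A seminorm satisfying \eqref{leib} is called \emph{Leibniz}. It is
called \emph{strongly-Leibniz} if it also vanishes at $1$ and satisfies
\eqref{strong}.

The proof in \cite{R1} goes through duality. The Hahn-Banach theorem
gives a linear functional that attains the distance. The Jordan
decomposition and the GNS construction, applied in $M_2(\cA)$, express
this functional as a coefficient of a representation. From an invariant
subspace for $\cB$ one then builds a commutator whose norm is the
distance, as in the formulas of Arveson \cite{Arv} and Christensen
\cite{Chr}. This approach is developed further in \cite{R2}, and related
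distance formulas are given by Grover and Singla \cite{GS}. I know of no
earlier proof of the theorem that avoids such a formula. Direct
arguments are known for the standard deviation \cite{R3, BL}, but there
the approximation is given by a state, that is, by a linear contraction.

A direct approach is also tried in section 2 of \cite{R1}, and it is our
starting point. If $B, D \in \cB$ approximate $A$ and $C$, then $BD$
approximates $AC$, with error
\[
AC - BD = A(C-D) + (A-B)D.
\]
This gives \eqref{leib} provided that nearly best approximations $D$ can
be chosen with $\|D\| \leq \|C\|$. But example 8.1 of \cite{R1} shows
that this ``same-norm approximation property'' can fail, even in finite
dimensions.

We will see that the property is not needed. It is enough to replace $D$
by $sD$ for a suitable scalar $s \leq 1$, and to estimate the two terms
of the error \emph{on the same vector}. Whatever the first term loses by
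this shrinking is made up by the second. In the same way $sB^{-1}$, for
a suitable $s$, is a good enough approximation to $A^{-1}$. The whole
proof is in Section \ref{secmain}. It uses no linear functionals,
derivations or distance formulas (and so it does not recover the distance
formula of \cite{R1}, which is of independent interest). In Section
\ref{secother} we note what the same proof gives for subalgebras that
are not self-adjoint.


\section{Quotient norms are strongly Leibniz}
\label{secmain}

We prove Rieffel's theorem in the following form, in which the
assumption about an approximate identity has been dropped.

\begin{theorem}
\label{thmMain}
For every C*-subalgebra $\cB$ of a C*-algebra $\cA$, the seminorm $L$ is
Leibniz. It is strongly-Leibniz whenever $\cA$ is unital and
$1_\cA \in \cB$.
\end{theorem}

This follows quickly from two estimates that make no mention of
subalgebras.

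\begin{proposition}
\label{propEst}
Let $A, B, C, D$ be bounded operators on a Hilbert space $\cH$.
\begin{itemize}
\item[(a)] Suppose that $\|A\|, \|C\| \leq 1$, and that $\|A-B\| \leq \a$
and $\|C-D\| \leq \g$, where $\a, \g > 0$. Then
\[
\|AC - (1+\a\g)^{-1}BD\| \leq \a + \g.
\]
\item[(b)] Suppose that $A$ is invertible and that
$r = \|A^{-1}\|\|A-B\| < 1$. Then $B$ is invertible, and
\[
\|A^{-1} - (1-r^2)B^{-1}\| \leq r\|A^{-1}\|.
\]
\end{itemize}
\end{proposition}

\begin{proof}
For $\xi, \eta \in \cH$ and real $s$ we have
\begin{equation}
\label{stew}
\|\xi - s\eta\|^2 + s(1-s)\|\eta\|^2
= (1-s)\|\xi\|^2 + s\|\xi - \eta\|^2,
\end{equation}
since both sides expand to
$\|\xi\|^2 - 2s\,\mathrm{Re}\<\xi, \eta\> + s\|\eta\|^2$.

(a) Let $s = (1+\a\g)^{-1}$, so that $1-s = s\a\g$. Given a unit vector
$\z$, set $u = \|(C-sD)\z\|$ and $v = \|sD\z\|$. From
\[
AC - sBD = A(C-sD) + (A-B)sD
\]
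we get $\|(AC-sBD)\z\| \leq u + \a v$. Identity \eqref{stew} for
$\xi = C\z$ and $\eta = D\z$ gives
\[
u^2 + \a\g v^2 \leq (1-s) + s\g^2 = s\g(\a+\g) \leq \g(\a+\g).
\]
Thus, by the Cauchy-Schwarz inequality,
\[
(u + \a v)^2 \leq (1 + \a/\g)(u^2 + \a\g v^2) \leq (\a+\g)^2.
\]

(b) The operator $B = A(1 - A^{-1}(A-B))$ is invertible because $r < 1$.
Let $s = 1-r^2$. Given $\xi \in \cH$, set $\eta = AB^{-1}\xi$. Then
$\eta - \xi = (A-B)A^{-1}\eta$, so that
\[
\|\xi - \eta\|^2 \leq r^2\|\eta\|^2 = (1-s)\|\eta\|^2.
\]
Identity \eqref{stew} now gives
$\|\xi - s\eta\|^2 \leq (1-s)\|\xi\|^2 = r^2\|\xi\|^2$. Thus
$\|1 - sAB^{-1}\| \leq r$, and it remains only to multiply on the left
by $A^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
By the Gelfand-Naimark theorem we can view $\cA$ as a norm-closed
$*$-algebra of operators on a Hilbert space, with $1_\cA$ the identity
operator if $\cA$ is unital.

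For \eqref{leib} we can assume by scaling that $\|A\| = \|C\| = 1$, the
case in which $A$ or $C$ is $0$ being trivial. Let $\a > L(A)$ and
$\g > L(C)$, and choose $B, D \in \cB$ with $\|A-B\| \leq \a$ and
$\|C-D\| \leq \g$. Since $BD \in \cB$, part (a) gives
$L(AC) \leq \a + \g$. Hence $L(AC) \leq L(A) + L(C)$.

Now let $1_\cA \in \cB$, so that $L(1) = 0$, and let $A$ be invertible.
For $B \in \cB$ set $r = \|A^{-1}\|\|A-B\|$. We claim that
\[
L(A^{-1}) \leq r\|A^{-1}\| = \|A^{-1}\|^2\|A-B\|.
\]
For $r \geq 1$ this holds because $L(A^{-1}) \leq \|A^{-1}\|$. For
$r < 1$ it holds by part (b), since a unital C*-subalgebra contains the
inverses of its invertible elements. (Indeed, $T = 1 - B^*B/\|B\|^2$ has
norm less than $1$, and
$B^{-1} = \|B\|^{-2}\sum_{n \geq 0} T^nB^* \in \cB$.) Taking the infimum
over $B \in \cB$, we obtain \eqref{strong}.
\end{proof}

We remark that the ingredients of this proof are classical. Identity
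\eqref{stew} is Stewart's theorem of plane geometry, familiar also from
convex analysis in Hilbert space. For complex numbers, part (b) is the
usual formula for the center and radius of the image of a disk under
$z \mapsto 1/z$, as used in circular arithmetic \cite{GH}. For operators
it is a form of the well-known fact that the M\"obius map
$z \mapsto (r-z)/(1-rz)$ carries contractions to contractions.

\begin{example}
The need for the scalars is visible already for $\cH = \bC$. If
$A = C = 1$, $B = 1+\a$ and $D = 1+\g$, then $|AC - BD| = \a+\g+\a\g$, so
that (a) would be false without its scalar. If $A = 1$ and $0 < r < 1$,
then the only real $s$ for which $|A^{-1} - sB^{-1}| \leq r$ holds for
both $B = 1+r$ and $B = 1-r$ is $s = 1-r^2$. So the scalar in (b) is
forced.
\end{example}


\section{The case when $\cB$ is not self-adjoint}
\label{secother}

The involution of $\cB$ was used above only to see that
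$B^{-1} \in \cB$. Recall that a unital subalgebra $\cB$ is
\emph{inverse-closed} in $\cA$ if $B^{-1} \in \cB$ for each $B \in \cB$
that is invertible in $\cA$.

\begin{corollary}
\label{corGen}
Let $\cB$ be any subalgebra of a C*-algebra $\cA$. Then $L$ is Leibniz.
If $\cA$ is unital and $\cB$ is closed and contains $1_\cA$, then $L$ is
strongly-Leibniz exactly when $\cB$ is inverse-closed in $\cA$.
\end{corollary}

\begin{proof}
The proof of \eqref{leib} applies unchanged. So does the proof of
\eqref{strong} if $\cB$ is inverse-closed, since for $r < 1$ the Neumann
series shows that $B$ is invertible in $\cA$. Conversely, if
\eqref{strong} holds and $B \in \cB$ is invertible in $\cA$, then
$L(B^{-1}) = 0$, and so $B^{-1} \in \cB$ because $\cB$ is closed.
\end{proof}

This bears on a remark about nest algebras in section 3 of \cite{R1}.
The distance to the upper-triangular matrices in $M_n(\bC)$ is
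strongly-Leibniz. On the other hand, the nest algebra of lower-triangular
operators on $\ell^2(\bZ)$ contains the bilateral shift but not its
inverse. Thus the distance to this algebra is Leibniz but not
strongly-Leibniz.


\end{document}
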